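\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptions}[theorem]{Assumptions}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\txtd{{\textnormal{d}}}
\def\eps{\varepsilon}

\title{Finite-time Lyapunov exponents for SPDEs\\ near a pitchfork bifurcation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bl\"omker and Neam\c tu on the sign of finite-time Lyapunov exponents for SPDEs close to a pitchfork bifurcation. One two-sided estimate covers all parameter regimes near the bifurcation, and it remains valid down to time zero.

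The main tool is a pathwise inequality that expresses the norm of the linearized flow through a single matrix element of the linearization. It replaces the comparison between the linearized SPDE and the linearized amplitude equation.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the bifurcation analysis of Bl\"omker and Neam\c tu~\cite{BN} for equations of the form
\begin{equation}\label{spde}
\txtd u=[Au+\nu u+\cF(u)]\,\txtd t+\sigma\,\txtd W_t,\qquad u(0)=u_0 .
\end{equation}
Here $A$ is non-positive with kernel spanned by a unit vector $\phi$, the nonlinearity $\cF$ is a dissipative cubic on a Banach space $X$, and $W$ is a Wiener process. The finite-time Lyapunov exponent (FTLE) $\lambda_t(u_0)$ is the exponential growth rate over $[0,t]$ of the norm of the linearized flow.

Our proof rests on the inequality
\begin{equation}\label{key}
\Big|e^{2t(\lambda_t(u_0)-\nu)}-\exp\Big(2\int_0^t\langle D\cF(u)\phi,\phi\rangle\,\txtd s\Big)\Big|
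\le C\int_0^t\|u\|_X^4\,\txtd s .
\end{equation}
It holds along every solution, without any smallness assumption, and its proof takes a few lines. Near the bifurcation $u$ has size $\eps$ and $t$ has size $\eps^{-2}$, so the right-hand side is of order $\eps^2$. Since only time integrals of $u$ occur, the basic energy inequality and a scalar comparison give all the information on $u$ that is needed.

\paragraph{Main Results.}
We recover the four regimes of~\cite{BN}, under the same assumptions.
\begin{itemize}
\item[I.] \emph{Before the bifurcation, $\nu<0$.} Every FTLE is at most $\nu$ (Theorem~\ref{t:key}).

\item[II.] \emph{After the bifurcation, $0<\nu\approx\sigma\ll1$.} Start the SPDE in the rescaled random attractor of the amplitude equation. With a probability bounded below uniformly in $\nu$, we have $\lambda_{T/\nu}>\nu/4-C\nu^{3/2}/T$ for all $T\in(0,T_0]$. This is the main result \cite[Theorem~6.1]{BN}. Our Theorem~\ref{t:main} proves it, and also gives positivity on the whole interval $(0,T_0/\nu]$, as was expected in \cite[Remark~6.2]{BN}.

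\item[III.] \emph{After the bifurcation, $0\le\sigma\ll\nu\ll1$.} With high probability $\lambda_t(0)/\nu$ is close to $1$ for all $t\in(0,T_0/\nu]$ (Theorem~\ref{t:small}).

\item[IV.] \emph{At the bifurcation, $0\le\nu\ll\sigma\ll1$.} With high probability $\lambda_t\le\nu-c\sigma<0$. This holds for all $t\in(0,T_0/\sigma]$ if we start in the rescaled attractor, and for all solutions at once if $t$ is of order $1/\sigma$ (Theorem~\ref{t:stable}).
\end{itemize}

\begin{remark}
In cases III and IV the quantitative bounds printed in~\cite{BN} need a correction, which does not affect the sign of the exponents. Remarks~\ref{r:small} and~\ref{r:stable} state the corrections and show that they are necessary.
\end{remark}

\subsection{Known results}

\paragraph{Lyapunov exponents.}
Crauel and Flandoli~\cite{CF} showed that additive noise collapses the attractor of the scalar pitchfork equation to a random point. Callaway, Doan, Lamb and Rasmussen~\cite{CDLR} observed that FTLEs still detect the bifurcation, because this point stays near zero with positive probability. Lemma~\ref{l:pos} below is their argument, as adapted in~\cite{BN}.

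Blumenthal, Engel and Neam\c tu~\cite{BEN} treated the Chafee--Infante equation by means of an invariant cone defined by an indefinite quadratic form, following Lewowicz~\cite{Le}. The idea of obtaining lower bounds from such a form comes from these works. The argument in~\cite{BEN} requires the solution to be small in the supremum norm. We do not ask for an invariant cone. Instead we compare the form with the variable rate $\langle D\cF(u)\phi,\phi\rangle$ and allow an additive error. Then an integral bound on $u$ is enough, and the same computation also gives the upper bound.

\paragraph{Amplitude equations.}
For the general theory see~\cite{Bl,BH}. The proof in~\cite{BN} first approximates $u$ uniformly in time. It then bounds the stable part of the linearized solution in two norms, and compares the critical part with the linearized amplitude equation. This comparison is redone in the different regimes, and case IV uses a quantitative form of Birkhoff's theorem. Here we need no uniform smallness of the stable modes, no comparison of the two linearized solutions and no ergodic theorem.

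Blessing Neam\c tu and Bl\"omker later treated fractional noise~\cite{BB1}, where an occupation time estimate replaces Birkhoff's theorem, quadratic nonlinearities~\cite{BB2}, and the laws of stationary FTLEs~\cite{BB3}. These works cover equations that we do not, and all three proceed by comparing the linearized dynamics. A general bound for the difference of the two FTLEs, the format of our Theorem~\ref{t:approx}, appears in~\cite{BB2}. The first two steps in the proof of that theorem are standard, and versions of them can be found in \cite[Lemma~2.15 and (2.17)]{BB3}.

\paragraph{Structure of the manuscript.}
Section~\ref{s:setting} fixes the setting, and Section~\ref{s:key} proves~\eqref{key}. Section~\ref{s:ae} deals with the scalar equation. Section~\ref{s:approx} shows that the FTLEs of the SPDE and of the scalar equation are close. Cases II--IV are read off in Section~\ref{s:main}, and Section~\ref{s:ex} gives two examples.

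\section{Setting and Assumptions}\label{s:setting}

Let $\cH$ be a separable real Hilbert space with norm $\|\cdot\|$. Positive constants $c,C$ may change from line to line. We use the following assumptions from~\cite{BN}.

\begin{assumptions}[Linear operator]\label{a:A}
The operator $A$ is self-adjoint, non-positive and generates a compact analytic semigroup. Its kernel is $\cN=\R\phi$ with $\|\phi\|=1$. Writing $u_s=P_su=u-\langle u,\phi\rangle\phi$, we have $\|e^{tA}P_s\|_{\cL(\cH)}\le e^{-\mu t}$ for some $\mu>0$. We set $\cH^\alpha=D((1-A)^\alpha)$.
\end{assumptions}

\begin{assumptions}[Nonlinearity]\label{a:F}
The Banach space $X$ satisfies $\cH^\alpha\subset X\subset\cH$, continuously and densely, for some $\alpha\in(0,1/2)$. We have $\cF(u)=\cF(u,u,u)$ for a bounded trilinear map $X^3\to X^*$, and
\begin{equation}\label{mono}
\langle\cF(u)-\cF(v),u-v\rangle\le-c\|u-v\|_X^4,\qquad u,v\in X.
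\end{equation}
\end{assumptions}

\begin{assumptions}[Noise]\label{a:Z}
The process $Z(t)=\int_0^te^{(t-s)A}\,\txtd W_s$ has continuous paths in $X$, and
\begin{equation}\label{Z}
\E\sup_{s\le t}\|P_sZ(s)\|_X^2\le Ct^{1/4},\qquad t\ge1 .
\end{equation}
The Brownian motion $\beta=\langle W,\phi\rangle=\langle Z,\phi\rangle$ is standard.
\end{assumptions}

In~\cite{BN} the bound~\eqref{Z} is assumed with an arbitrarily small exponent. The last condition is a normalization, since a positive variance can be absorbed in~$\sigma$.

We record some direct consequences. Put
\[
\gamma=-\langle\cF(\phi),\phi\rangle>0,\qquad q(u)=\langle D\cF(u)\phi,\phi\rangle .
\]
The spectral gap and the embedding $\cH^{1/2}\subset X$ give
\begin{equation}\label{gap}
\langle Av,v\rangle\le-c\|v_s\|_X^2,\qquad v\in\cH^{1/2}.
\end{equation}
Differentiation of~\eqref{mono} and trilinearity give
\begin{equation}\label{DF}
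\langle D\cF(u)v,v\rangle\le0,\qquad
|\langle D\cF(u)v,w\rangle|\le C\|u\|_X^2\|v\|_X\|w\|_X .
\end{equation}
Finally, let $u=\xi\phi+u_s$. Replacing the arguments $u$ by $\xi\phi$ one at a time, and using $\|\xi\phi\|_X\le C\|u\|_X$, we get
\begin{equation}\label{expand}
|\langle\cF(u),\phi\rangle+\gamma\xi^3|+|q(u)+3\gamma\xi^2|\le C(1+\|u\|_X^2)\|u_s\|_X .
\end{equation}

\subsection{Existence of solutions}

As in~\cite{BN}, the standard well-posedness theory is part of the setting. For every path $Z$ that is continuous in $X$ and every $u_0\in\cH$, the monotone equation
\begin{equation}\label{rpde}
\partial_t(u-\sigma Z)=A(u-\sigma Z)+\nu u+\cF(u)
\end{equation}
has a unique solution with
\[
u-\sigma Z\in C([0,t];\cH)\cap L^2(0,t;\cH^{1/2})\cap L^4(0,t;X)\quad\text{for all }t>0,
\]
and the usual energy identity holds; see \cite[Chapter~2]{Li}. We only consider such paths.

\subsection{Finite-time Lyapunov exponents}

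Let $\Phi_{u_0}(t)$ be the solution operator of the linearized equation
\begin{equation}\label{lin}
\partial_tv=Av+\nu v+D\cF(u)v .
\end{equation}
The FTLE at time $t>0$ is
\[
\lambda_t(u_0)=\frac1t\ln\|\Phi_{u_0}(t)\|_{\cL(\cH)} .
\]
As in~\cite{BN}, equation~\eqref{lin} is solved by the Galerkin method. We use an eigenbasis of $A$ that starts with $\phi$. The approximations converge weakly in $\cH$ at every time.

\section{Stability for negative $\nu$ and a pathwise inequality}\label{s:key}

The first assertion below is the well-known case I. The second is~\eqref{key}.

\begin{theorem}\label{t:key}
For all $\nu\in\R$, $\sigma\ge0$, $u_0\in\cH$ and $t>0$ we have $\lambda_t(u_0)\le\nu$ and
\[
\Big|e^{2t(\lambda_t(u_0)-\nu)}-e^{2\int_0^tq(u)\,\txtd s}\Big|\le C\int_0^t\|u\|_X^4\,\txtd s ,
\]
where $C$ depends only on the data in Assumptions~\ref{a:A} and~\ref{a:F}.
\end{theorem}

\begin{proof}
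Write $B=D\cF(u)$ and $q=q(u)\le0$. Let $v$ solve~\eqref{lin} with $\|v(0)\|=1$. Then $w=e^{-\nu t}v$ solves $\partial_tw=(A+B)w$. Both operators are dissipative, so $\|w\|\le1$, which proves $\lambda_t\le\nu$.

Split $w=m\phi+y$ with $y\perp\phi$. By~\eqref{gap} and~\eqref{DF},
\[
\tfrac12\partial_tm^2=qm^2+m\langle By,\phi\rangle,\qquad
\tfrac12\partial_t\|y\|^2\le-c\|y\|_X^2+m\langle B\phi,y\rangle .
\]
Set $Q_\pm=\|y\|^2\pm m^2$. Since $|m|\le1$ and $\|y\|\le1$, we have for either sign
\begin{align*}
\tfrac12\partial_tQ_\pm-qQ_\pm
&\le-c\|y\|_X^2+m\langle B\phi,y\rangle\pm m\langle By,\phi\rangle-q\|y\|^2\\
&\le-c\|y\|_X^2+C\|u\|_X^2\|y\|_X\;\le\;C\|u\|_X^4 .
\end{align*}
As $q\le0$, integration gives
\[
Q_\pm(t)\le G\,Q_\pm(0)+J,\qquad G=e^{2\int_0^tq\,\txtd s},\quad J=C\int_0^t\|u\|_X^4\,\txtd s .
\]
The plus sign yields $\|w(t)\|^2\le G+J$ for every unit vector $v(0)$. The minus sign with $v(0)=\phi$ yields $m(t)^2\ge G-J$. Hence $\|e^{-\nu t}\Phi_{u_0}(t)\|_{\cL(\cH)}^2$ lies between $G-J$ and $G+J$.

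To justify the differentiations, carry them out for the Galerkin approximations. The upper bounds on $\|w(t)\|$ and the lower bound on $m(t)^2$ pass to the weak limit.
\end{proof}

\section{Lyapunov Exponents for Amplitude Equations}\label{s:ae}

From now on we fix $T_0>0$. For $\eps\in(0,1]$ we write
\[
\nu=\eps^2\hat\nu,\qquad\sigma=\eps^2\hat\sigma,\qquad\text{where }0\le\hat\nu\le1,\quad\hat\sigma\ge0 .
\]
The process $\beta_\eps(T)=\eps\beta(T/\eps^2)$ is a standard Brownian motion, so the law of $\beta^*=\sup_{[0,T_0]}|\beta_\eps|$ does not depend on $\eps$. The amplitude equation and its FTLE are
\begin{equation}\label{ae}
\txtd b=(\hat\nu b-\gamma b^3)\,\txtd T+\hat\sigma\,\txtd\beta_\eps,\qquad
\ell_T=\hat\nu-\frac{3\gamma}T\int_0^Tb^2\,\txtd S .
\end{equation}
For $\hat\sigma>0$ the random attractor of~\eqref{ae} is a single point $a$. It is independent of $(\beta_\eps(T))_{T\ge0}$, and its density is proportional to $\exp(\hat\sigma^{-2}(\hat\nu x^2-\gamma x^4/2))$; see~\cite{CF}. We use nothing else about $a$. For $\hat\nu\in[0,1]$ and $\hat\sigma$ in a compact subset of $(0,\infty)$, these densities are uniformly tight, uniformly bounded, and uniformly positive on bounded sets.

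\begin{lemma}\label{l:b}
Every solution of~\eqref{ae} satisfies $\sup_{[0,T_0]}|b|\le e^{T_0}(|b(0)|+2\hat\sigma\beta^*)$.
\end{lemma}

\begin{proof}
Given $T\le T_0$, let $T'$ be the last zero of $b$ in $[0,T]$, or $T'=0$ if there is none. On $[T',T]$ the sign of $b$ is constant and we may drop the cubic term. Thus $|b(S)|\le|b(0)|+2\hat\sigma\beta^*+\int_{T'}^S|b|$ on this interval, and Gronwall's lemma applies.
\end{proof}

\begin{lemma}[Positive exponent]\label{l:pos}
Let $\hat\nu=1$, $K^{-1}\le\hat\sigma\le K$ and $b(0)=a$. The event
\[
\Omega_0=\{\gamma b(T)^2\le\tfrac14\text{ for all }T\in[0,T_0]\}
\]
has probability at least $c_0=c_0(K,T_0,\gamma)>0$. On it, $\ell_T\ge\frac14$ for all $T\in(0,T_0]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:b}, $\Omega_0$ contains $\{|a|\le\eta\}\cap\{\beta^*\le\eta\}$ for some $\eta=\eta(K,T_0,\gamma)>0$. These two events are independent, and their probabilities are uniformly positive. The bound on $\ell_T$ follows from~\eqref{ae}.
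\end{proof}

In~\cite{BN} the computations are normalized to $\gamma=1$, and $\Omega_0$ denotes an event on which $a$ and $\beta^*$ are so small that $|b|<1/2$ on $[0,T_0]$. Any such event is contained in ours.

The next lemma is not needed for the lower bounds in cases II and III.

\begin{lemma}[Negative exponent]\label{l:neg}
Let $p\in(0,1)$ and $R\ge1$. There is $c=c(p,R,T_0,\gamma)>0$ such that each of the following holds with probability larger than $p$.
\begin{itemize}
\item[(a)] If $\hat\sigma=1$ and $b(0)=a$, then $\ell_T\le\hat\nu-c$ for all $T\in(0,T_0]$.
\item[(b)] If $\hat\sigma\le R$, then $\ell_{T_0}\le\hat\nu-c\hat\sigma^2$ simultaneously for all solutions with $|b(0)|\le R$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose $\delta,L>0$ so that $2\delta\le|a|\le L$ and $\beta^*\le L$ with probability larger than $(1+p)/2$. On this event the drift in~\eqref{ae} is bounded by a constant $C$, by Lemma~\ref{l:b}. Choose $\tau\in(0,T_0]$ so that $C\tau+\sup_{[0,\tau]}|\beta_\eps|\le\delta$ with probability larger than $(1+p)/2$. On the intersection $|b|\ge\delta$ on $[0,\tau]$, so $T^{-1}\int_0^Tb^2\,\txtd S\ge\delta^2\tau/T_0$ for all $T\in(0,T_0]$.

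(b) Let $g(T)=T(T_0-T)$. The variable $N=\int_0^{T_0}g\,\txtd\beta_\eps$ is Gaussian with a positive variance that does not depend on $\eps$. Choose $L$ so that $|N|\ge1/L$ and $\beta^*\le L$ with probability larger than $p$. On this event $|b|\le C$ by Lemma~\ref{l:b}. Integrating $g$ against~\eqref{ae} gives
\[
\frac{\hat\sigma}L\le\hat\sigma|N|=\Big|\int_0^{T_0}(g'+\hat\nu g-\gamma gb^2)\,b\,\txtd T\Big|
\le C\Big(\int_0^{T_0}b^2\,\txtd T\Big)^{1/2}.\qedhere
\]
\end{proof}

\section{Approximation of the Exponents via Amplitude Equations}\label{s:approx}

\begin{theorem}\label{t:approx}
Let $T_0>0$, $R\ge1$ and $p\in(0,1)$. There are $C,\eps_0>0$, and for each $\eps\in(0,\eps_0]$ an event $\Omega_p$ of probability larger than $p$, on which the following holds. For all $\hat\nu\in[0,1]$, $\hat\sigma\in[0,R]$ and $u_0\in\cH$ with $\|u_0\|\le R\eps$,
\[
\big|\eps^{-2}\lambda_{T/\eps^2}(u_0)-\ell_T\big|\le C\,\frac\eps T\qquad\text{for all }T\in(0,T_0],
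\]
where $\ell_T$ belongs to the solution of~\eqref{ae} with $b(0)=\eps^{-1}\langle u_0,\phi\rangle$. If $u_0\in\cN$, the left-hand side is also at most $C\sqrt\eps$.
\end{theorem}

\begin{proof}
On the slow time scale put
\[
U(T)=\eps^{-1}u(T/\eps^2),\qquad\xi=\langle U,\phi\rangle,\qquad z(T)=P_sZ(T/\eps^2).
\]
The correspondingly rescaled noise is $\zeta(T)=\eps^{-1}\sigma Z(T/\eps^2)$, that is, $\zeta=\hat\sigma(\beta_\eps\phi+\eps z)$.

\medskip\noindent\textbf{1st step: the event $\Omega_p$.}
Cutting the stochastic integral at $t-1,t-2,\dots$ gives $P_sZ(t)=\sum_{0\le k\le t}e^{kA}Y_k$, where each $Y_k$ has the law of $P_sZ(t_k)$ for some $t_k\le1$. By analyticity, $\|e^{kA}P_s\|_{\cL(\cH,X)}\le Ce^{-\mu k}$ for $k\ge1$. So~\eqref{Z} and Minkowski's inequality give $\sup_t\E\|P_sZ(t)\|_X^2<\infty$. By this bound, \eqref{Z} and Markov's inequality, the event
\[
\Omega_p=\Big\{\beta^*\le M,\quad\sup_{[0,T_0]}\|z\|_X^2\le M\eps^{-1/2},\quad\int_0^{T_0}\|z\|_X^2\,\txtd S\le M\Big\}
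\]
has probability larger than $p$ for some $M$ independent of $\eps$.

The rest of the proof is deterministic. On $\Omega_p$ and for $T\le T_0$ we have $\|\zeta(T)\|_X\le C$ and
\[
\Theta(T):=T+\|U_s(0)\|^2+\int_0^T\|z\|_X^2\,\txtd S\le C .
\]
If $u_0\in\cN$, then also $\Theta(T)\le CT\eps^{-1/2}$. It therefore suffices to bound the error by $C\eps\Theta(T)/T$.

\medskip\noindent\textbf{2nd step: the energy inequality.}
Let $\psi=\xi(0)\phi+\zeta$ and $r=U-\psi$. Then $\|\psi\|_X\le C$ and $r(0)=U_s(0)$. By~\eqref{rpde},
\[
\partial_Tr=\eps^{-2}Ar+[\cF(r+\psi)-\cF(\psi)]+\hat\nu(r+\psi)+\cF(\psi).
\]
Test with $r$ and use~\eqref{gap} and~\eqref{mono}. The last two terms contribute at most $C\|r\|_X^2+C\|r\|_X$, so Young's inequality gives
\begin{equation}\label{energy}
\partial_T\|r\|^2+c\eps^{-2}\|r_s\|_X^2+c\|r\|_X^4\le C .
\end{equation}
Since $U=r+\psi$ and $U_s=r_s+\eps\hat\sigma z$, integration yields
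\begin{equation}\label{int}
\int_0^T\big(1+\|U\|_X^4+\eps^{-2}\|U_s\|_X^2\big)\,\txtd S\le C\Theta(T).
\end{equation}
The remainder $h=(1+\|U\|_X^2)\|U_s\|_X$ from~\eqref{expand} is at most $\eps$ times this integrand. Hence $\int_0^Th\,\txtd S\le C\eps\Theta(T)$.

\medskip\noindent\textbf{3rd step: the scalar comparison.}
The noise cancels in $d=\xi-b$. We have $d(0)=0$ and
\[
\partial_Td=\hat\nu d-\gamma(\xi^3-b^3)+\big[\langle\cF(U),\phi\rangle+\gamma\xi^3\big].
\]
As $\xi^3-b^3$ has the sign of $d$, \eqref{expand} gives $\partial_T|d|\le|d|+Ch$ almost everywhere. Thus $\sup_{[0,T]}|d|\le C\eps\Theta(T)$. By Lemma~\ref{l:b} we have $|b|\le C$, and so $|\xi^2-b^2|\le C|d|$. Using~\eqref{expand} again,
\begin{equation}\label{qb}
\int_0^T|q(U)+3\gamma b^2|\,\txtd S\le C\int_0^T(h+|d|)\,\txtd S\le C\eps\Theta(T).
\end{equation}

\medskip\noindent\textbf{4th step: conclusion.}
Let $t=T/\eps^2$. By scaling, \eqref{DF} and~\eqref{int},
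\[
I:=\int_0^tq(u)\,\txtd s=\int_0^Tq(U)\,\txtd S\ge-C,\qquad
\int_0^t\|u\|_X^4\,\txtd s\le C\eps^2\Theta(T).
\]
Divide the inequality of Theorem~\ref{t:key} by $e^{2I}$ to get
\[
\big|e^{2[t(\lambda_t-\nu)-I]}-1\big|\le C\eps^2\Theta(T).
\]
For small $\eps_0$ the right-hand side is at most $1/2$, and therefore $|t(\lambda_t-\nu)-I|\le C\eps^2\Theta(T)$. Together with~\eqref{qb} and $t\nu=T\hat\nu$ this gives $|t\lambda_t-T\ell_T|\le C\eps\Theta(T)$. Division by $T$ finishes the proof.
\end{proof}

\section{Proof of the main results for non-negative $\nu$}\label{s:main}

\subsection{Case $1\gg\sigma\approx\nu>0$}

Here $\eps=\sqrt\nu$, so $\hat\nu=1$ and $\hat\sigma=\sigma/\nu$. Let $a$ be the random fixed point of~\eqref{ae}, and let $\Omega_0$ be the event of Lemma~\ref{l:pos}.

\begin{theorem}[Main theorem]\label{t:main}
Let $K\ge1$, $T_0>0$ and $p\in(0,1)$. There are $\nu_0,C_p>0$ with the following property. If $0<\nu\le\nu_0$ and $K^{-1}\le\sigma/\nu\le K$, then there is an event $\Omega_p$ of probability larger than $p$ such that on $\Omega_0\cap\Omega_p$
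\[
\lambda_{T/\nu}(\eps a\phi)>\frac\nu4-C_p\,\nu\min\Big\{\frac\eps T,\sqrt\eps\Big\}\qquad\text{for all }T\in(0,T_0].
\]
\end{theorem}

\begin{proof}
By tightness there is $R\ge K$, independent of $\nu$ and $\sigma$, with $\P(|a|\le R)>(1+p)/2$. Let $\Omega_p$ be the intersection of $\{|a|\le R\}$ with the event that Theorem~\ref{t:approx} provides for the probability $(1+p)/2$. That theorem holds for all admissible $u_0$ at once, so we may take $u_0=\eps a\phi\in\cN$. The claim follows because $\ell_T\ge1/4$ on $\Omega_0$.
\end{proof}

\begin{remark}
Take $p=1-c_0/2$ and $\nu$ small. Then, with probability at least $c_0/2$, we have $\lambda_t(\eps a\phi)\ge\nu/8$ for every $t\in(0,T_0/\nu]$.
\end{remark}

\subsection{Case $1\gg\nu\gg\sigma\ge0$}

Again $\eps=\sqrt\nu$.

\begin{theorem}\label{t:small}
Let $T_0>0$ and $p\in(0,1)$. There are $\nu_0,C_p>0$ such that for $0<\nu\le\nu_0$ and $0\le\sigma\le\nu$, with probability larger than $p$,
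\[
\lambda_{T/\nu}(0)>\nu-C_p\,\nu\Big(\min\Big\{\frac\eps T,\sqrt\eps\Big\}+\frac{\sigma^2}{\nu^2}\Big)\qquad\text{for all }T\in(0,T_0].
\]
\end{theorem}

\begin{proof}
On the event constructed for Theorem~\ref{t:approx} we have $\beta^*\le M$. Since $b(0)=0$, Lemma~\ref{l:b} gives $|b|\le C\sigma/\nu$, so $\ell_T\ge1-C\sigma^2/\nu^2$. Now apply Theorem~\ref{t:approx}.
\end{proof}

\begin{remark}\label{r:small}
The bound in \cite[Theorem~6.4]{BN} reads $\lambda_{T/\nu}(0)>\nu-C_p\nu\eps/T$. It follows from Theorem~\ref{t:small} if $\sigma\le C\nu^{5/4}$. For $\nu^{5/4}\ll\sigma\ll\nu$ it fails. Indeed, Lemma~\ref{l:neg}(b) and Theorem~\ref{t:approx} give
\[
\lambda_{T_0/\nu}(0)\le\nu\,\big(1-c\,\sigma^2/\nu^2+C\eps\big)
\]
with any prescribed probability less than one, and $\sigma^2/\nu^2\gg\eps$ in this range.
\end{remark}

\subsection{Case $1\gg\sigma\gg\nu\ge0$}

Now $\eps=\sqrt\sigma$, so $\hat\sigma=1$ and $\hat\nu=\nu/\sigma$. The case $\nu=0$ needs no separate treatment.

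\begin{theorem}\label{t:stable}
Let $0<T_1\le T_0$ and $p\in(0,1)$. There are $\sigma_0,c_p>0$ such that for $0<\sigma\le\sigma_0$ and $0\le\nu\le\sigma$, with probability larger than $p$,
\begin{itemize}
\item[(a)] $\lambda_t(\eps a\phi)\le\nu-c_p\sigma$ for all $t\in(0,T_0/\sigma]$;
\item[(b)] $\lambda_t(u_0)\le\nu-c_p\sigma$ for all $u_0\in\cH$ and all $t\in[T_1/\sigma,T_0/\sigma]$.
\end{itemize}
\end{theorem}

\begin{proof}
We intersect finitely many events, each of probability as close to one as we wish.

(a) On $\{|a|\le R\}$, Theorem~\ref{t:approx} and Lemma~\ref{l:neg}(a) give $\sigma^{-1}\lambda_t\le\hat\nu-c+C\sqrt\eps$. This is at most $\hat\nu-c/2$ for small $\sigma_0$.

(b) We use the usual ``coming down from infinity'' bound, as in~\cite{BH,BB3}. With $\psi=\zeta$, the derivation of~\eqref{energy} applies to every $u_0\in\cH$, with constants independent of $u_0$. Thus $\partial_T\|r\|^2\le C-c\|r\|^4$, and ODE comparison gives $\|r(T)\|^2\le\sqrt{C/c}+1/(cT)$. So at time $t_1=T_1/(2\sigma)$ all solutions satisfy $\|u(t_1)\|\le R\eps$, for a constant $R\ge1$.

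Apply Theorem~\ref{t:approx} and Lemma~\ref{l:neg}(b), with terminal time $T_1/2$, to the Wiener process $W_{t_1+\cdot}-W_{t_1}$. For small $\sigma_0$ they show that the linearized flow over $[t_1,2t_1]$ has norm at most $e^{\nu t_1-c}$, for all these solutions at once. On the rest of $[0,t]$ it grows at rate at most $\nu$, by Theorem~\ref{t:key}. Hence $\lambda_t\le\nu-c/t\le\nu-c\sigma/T_0$.
\end{proof}

\begin{remark}\label{r:stable}
Part (a) corresponds to \cite[Theorems~6.7 and~6.8]{BN}, and part (b) to the assertion about all solutions in the introduction of that paper. The two theorems are printed with time $T/\eps$ and a leading term of order $\eps$. Their proofs work at slow time $T$, which corresponds to time $T/\eps^2$ and order $\eps^2=\sigma$. Order $\eps$ is impossible, because Theorem~\ref{t:approx} and Lemma~\ref{l:b} give $|\lambda_t(\eps a\phi)|\le C\eps^2$ on $(0,T_0/\eps^2]$ with high probability. Part (a) gives the bound of the correct order at both times, without a remainder term.
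\end{remark}

\section{Examples}\label{s:ex}

We give the constants for two examples from~\cite{BN}, with space-time white noise. In both, $\cH=L^2$, $X=L^4$ and $\cF(u)=-u^3$, so that $q(u)=-3\int u^2\phi^2\,\txtd x$ and $\gamma=\int\phi^4\,\txtd x$.

\subsection{Allen--Cahn}
For $A=\partial_x^2+1$ on $[0,\pi]$ with Dirichlet conditions, $\phi(x)=\sqrt{2/\pi}\,\sin x$ and $\gamma=3/(2\pi)$. For $u_0\in\cN$ of size $\eps$, Theorem~\ref{t:approx} states that with high probability
\[
\lambda_{T/\eps^2}(u_0)=\nu-\frac{9\eps^2}{2\pi T}\int_0^Tb^2\,\txtd S+O(\eps^{5/2}),
\]
uniformly in $T\in(0,T_0]$.

\subsection{Swift--Hohenberg}
For $A=-(1+\partial_x^2)^2$ on $[0,k\pi]$ with Neumann conditions and an integer $k\ge1$, we have $\phi(x)=\sqrt{2/(k\pi)}\,\cos x$ and $\gamma=3/(2k\pi)$. The same formula holds with $k\pi$ in place of $\pi$.

\end{document}
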